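# Information Dissemination via Random Walks of Unequal Speeds: A Shape Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

A message spreads through a Poisson population of random walkers on $\mathbf Z^d$, and each agent changes its jump rate when it receives the message. Unequal rates destroy the monotonicity on which the known shape theorems rest. We prove a shape theorem for such a process in every dimension and at every density. It follows that the diffusion time for $\{-n,\dots,n\}^d$ is asymptotic to a deterministic multiple of $n$.

Our model differs from the classical one in two ways. Infected agents replicate at a positive rate, which may be arbitrarily small, and transmission takes place at a small rate, which need not depend on the density. If healthy agents are the faster ones, an arbitrarily small fraction of the replicas must also be placed at a distance.

The proof hides each healthy agent inside the family that it would have founded had it been infected earlier, and this makes the process exactly monotone. We also show that no monotone coupling exists without replication. The shape theorem for the classical model remains open.

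## 1 Introduction

We consider the following dissemination problem. Agents are scattered over $\mathbf Z^d$ with density $\lambda$ and perform independent random walks. One agent holds a message, which can pass between agents at the same site. Agents with the message are *infected* and jump at rate $D_I$. The others are *healthy* and jump at rate $D_S$. We ask whether the time needed to reach a distant point has a first-order asymptotic.

When the rates are equal, the message has no effect on the motion. In that setting Pettarin et al. [11] found the diffusion time up to polylogarithmic factors for $d\le2$. Lam, Liu, Mitzenmacher, Sun and Wang [9] did so for $d=3$, where it is $\tilde\Theta(n/\sqrt\lambda)$ unless the agents are very sparse. At fixed density, Kesten and Sidoravicius proved linear growth [7] and then a shape theorem [8]. A shape theorem is also known for the frog model, where $D_S=0$ [1, 12].

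Much less is known for two different positive rates. An agent that is infected early then follows a different path, so it may miss a meeting that a later infection would have produced. Kesten and Sidoravicius left even linear growth open, and it was proved by Dauvergne and Sly [4]. Their paper is the closest earlier work, and it identifies the loss of monotonicity as the obstacle to a shape theorem. In one dimension the front can be studied through regeneration times [3]. For a related non-monotone epidemic, Sepehri and Afshar [14] compare the process with a restarted copy, at a cost that they do not show to be sublinear. We know of no published shape theorem in $d\ge2$ for two different positive rates.

Our starting point is that a healthy agent matters only at the moments when it listens for the message. Suppose that an agent is infected in one copy of the process and healthy in another. The infected version cannot be at the healthy version's position at every such moment, because the two diffuse at different rates. If it replicates, however slowly, we show that one of its descendants can be there with probability one. This is a Skorokhod embedding in the spirit of Rost [13], with a branching walk in place of a single path.

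### 1.1 Our model and results

Write $|x|$ for the $L_1$-norm. Fix a probability distribution $q$ on $\mathbf Z^d$ that is invariant under the lattice symmetries, has $q(0)\ge1/2$, and satisfies $\sum_z q(z)e^{a|z|}<\infty$ for some $a>0$. The simplest choice is $q=\delta_0$.

**Definition 1.1** (Diffusion process). At time $0$ there is one infected agent at the origin, and the numbers of healthy agents at the sites are independent Poisson$(\lambda)$ variables. The following events occur independently in continuous time.

- Healthy agents perform simple random walks at rate $D_S$, and infected agents do so at rate $D_I$.
- Each healthy agent *listens* at rate $\beta$. It becomes infected if its site is *occupied* at that moment, meaning that an infected agent is there.
- Each infected agent *replicates* at rate $b$. It creates a new infected agent, displaced from itself according to $q$.

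Let $T(x)$ be the first time that $x$ is occupied. The *diffusion time* $T_n$ is the first time at which all agents that started in $\mathcal V^d=\{-n,\dots,n\}^d$ are infected.

The model of [4, 7, 8] has $b=0$ and $\beta=\infty$. For that model the following is known.

**Theorem 1.2** ([8]). *If $D_S=D_I>0$, the set of sites visited by infected agents up to time $t$, divided by $t$, converges almost surely to a deterministic compact convex set.*

Our main result allows unequal rates.

**Theorem 1.3** (Shape theorem and diffusion time). *Let $d\ge1$, $D_S\ge0$, $D_I>0$ and $b>0$. There is $\alpha=\alpha(d,D_S,D_I,b)>0$ with the following property. Suppose that*

$$\text{(i) } D_S<D_I\qquad\text{or}\qquad\text{(ii) } \inf_z q(z)e^{\alpha|z|}>0 .$$

*Then there is $\beta_0=\beta_0(d,D_S,D_I,b,q)>0$ such that, for every $\beta\in(0,\beta_0]$ and every $\lambda>0$, there is a deterministic norm $\mu$ on $\mathbf R^d$ for which almost surely*

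$$\lim_{|x|\to\infty}\frac{T(x)}{\mu(x)}=1\qquad\text{and}\qquad\lim_{n\to\infty}\frac{T_n}{n}=\mu(1,\dots,1).$$

*The norm $\mu$ is nonincreasing in $\lambda$.*

Thus the visited set at time $t$, divided by $t$, converges to the unit ball of $\mu$. The two jump rates need not be close. In case (i) one may take $q=\delta_0$. Case (ii) covers every ratio of rates, and $q(0)$ may be as close to $1$ as desired.

Healthy agents are never replenished, so the infection depletes the population around it, as in the classical model. Since $\beta_0$ does not depend on $\lambda$, the rate $\beta\lambda$ at which an agent infects an undisturbed population may exceed $b$ by any factor.

Theorem 1.3 does not settle the classical case. Our $\beta_0$ tends to $0$ with $b$, and Section 5 shows that the monotonicity we use is false when $b=0$.

Below, $c$ and $C$ denote positive constants that may change from line to line. In Sections 2 and 4.1 and in the appendix they do not depend on $\beta$ or $\lambda$.

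## 2 Preliminary results for random walks

We collect three estimates, whose proofs are in Appendix A. Let $p^S_t(y)$ and $p^I_t(y)$ be the probabilities that walks of rates $D_S$ and $D_I$, started at the origin, are at $y$ at time $t$.

**Lemma 2.1.** *For a simple random walk $X$ of rate $D$ started at the origin, and all $a\ge0$,*
$$\Pr\Big[\sup_{s\le t}|X_s|\ge r\Big]\le 2^d\exp\big(-ar+Dt(\cosh a-1)\big).$$

**Definition 2.2** (Cloud). The *cloud* of an infected agent, from a given time on, consists of that agent and its subsequent descendants by replication. Agents infected by listening are not included. We write $Z_t(y)$ for the number of agents at $y$ at time $t$ in a cloud founded at the origin at time $0$.

A cloud is a branching random walk. The next lemma says that it fills a linearly growing ball.

**Lemma 2.3.** *If $b>0$, there are $\epsilon,c_1,C_1>0$, depending only on $d,D_I,b$, such that*
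$$\Pr[Z_t(y)\le\epsilon t]\le C_1e^{-c_1t}\qquad\text{for all }t\ge0\text{ and }|y|\le\epsilon t.$$

Outside that ball, a cloud is far more likely to be present than a healthy walker. We now fix the constant $\alpha>0$ of Theorem 1.3, so small that $D_S(\cosh3\alpha-1)\le\epsilon\alpha$.

**Lemma 2.4.** *Under (i) or (ii) there are $c_2,C_2>0$ such that*
$$p^S_t(y)\le C_2e^{-c_2|y|}\Pr[Z_t(y)\ge1]\qquad\text{for all }t>0\text{ and }|y|>\epsilon t.$$

## 3 Lower bound

This section applies to all $b\ge0$ and $\beta<\infty$. Put
$$\Lambda(a)=\beta\lambda+D_I(\cosh a-1)+b\sum_zq(z)e^{a|z|}.$$

**Theorem 3.1.** *For every $a>0$ with $\Lambda(a)<\infty$,*
$$\Pr[T(x)\le t]\le\exp\big(-a|x|+t\Lambda(a)\big).$$

For example, if $q=\delta_0$ and $\beta\lambda+b\le D_I$, the choice $a=\sqrt{(\beta\lambda+b)/D_I}$ bounds the speed by $2\sqrt{D_I(\beta\lambda+b)}$. This is the square-root dependence on the density found in [9].

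The proof counts chains of transmissions, as in [7]. We carry it out in a construction that is flexible enough for the upper bound as well.

### 3.1 Scripts

A *state* is a pair $\xi=(H,I)$ giving the numbers of healthy and infected agents at each site. We only consider states with finitely many infected agents and $H(x)=o(|x|)$. A Poisson$(\lambda)$ field satisfies the latter condition almost surely, and hence so does any part of one.

**Definition 3.2** (Script). A *script* for an agent starting at $x$ is a random sequence $(\tau_j,V_j,Z^j)_{j\ge0}$, with $(\tau_0,V_0)=(0,x)$, that has two properties.

- (S1) $(\tau_j,V_j)_{j\ge1}$ has the law of the listening times and positions of a healthy agent that starts at $x$ and is never infected.
- (S2) For each $j$, given $(\tau_i,V_i)_{i\le j}$, the process $Z^j$ has the law of a cloud founded at $V_j$ at time $\tau_j$.

Nothing is assumed about the dependence between $Z^j$ and the later entries.

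Give the agents independent scripts and apply the following rule. An initially infected agent *activates* $Z^0$. A healthy agent activates $Z^j$ for the first $j\ge1$ such that an active cloud has an agent at $V_j$ at time $\tau_j$. Let $I_t$ be the sum of the active clouds at time $t$.

If each $Z^j$ is a translate of a cloud independent of everything else, this is the process of Definition 1.1. We also use the process *silenced until time $\ell$*, in which all listening before time $\ell$ fails.

### 3.2 Counting chains

A *chain* consists of an initially infected agent $\mathrm a_0$, distinct initially healthy agents $\mathrm a_1,\dots,\mathrm a_m$, and indices $j_0=0$ and $j_1,\dots,j_m\ge1$. We require that the corresponding listening times increase, and that the $j_i$-th listening point of $\mathrm a_i$ is occupied by the $j_{i-1}$-th cloud of $\mathrm a_{i-1}$. Let $\bar I_t$ be the sum, over all chains completed by time $t$, of the last cloud of the chain at time $t$.

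Let $Y$ be a walk of rate $D_I$ that also makes $q$-distributed jumps at rate $b$. The forward equation for the mean gives $\mathrm E Z_t(z)=e^{bt}\Pr_0[Y_t=z]$. By (S1), listening points have total intensity $\beta\rho_s(v)\,ds$, where $\rho_s=H*p^S_s$.

Bound each indicator of occupation by the number of occupants. Then use (S2) and the independence of distinct agents, drop the requirement that the agents be distinct, and sum over $m$. This gives
$$\mathrm E\,\bar I_t(z)\le e^{bt}\sum_xI(x)\,\mathrm E_x\Big[\exp\Big(\beta\int_0^t\rho_s(Y_s)\,ds\Big);\,Y_t=z\Big].\tag{1}$$

For fixed $t$ we have $\rho_s(v)=o(|v|)$ uniformly in $s\le t$, and $\sup_{s\le t}|Y_s|$ has an exponential moment. So (1) is summable over $z$, and only finitely many chains are completed by time $t$. Apply the activation rule chronologically to the agents in these chains. No other agent listens at an occupied point, so the process is well defined, and $I_t\le\bar I_t$.

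*Proof of Theorem 3.1.* When $H$ is Poisson, the intensity of $m$-tuples of distinct agents is the $m$-fold product of the one-agent intensity. The same count, averaged over $H$, therefore gives (1) with $\rho\equiv\lambda$. Choose $\theta\in\{-a,a\}^d$ with $\theta\cdot x=a|x|$. Then
$$\mathrm E\sum_ze^{\theta\cdot z}I_t(z)\le e^{t\Lambda(a)}.$$
On $\{T(x)\le t\}$, the first occupant of $x$ contributes at least $e^{a|x|}$ to this sum in conditional expectation, since its later motion has mean zero. ∎

The next lemma lets us choose the scripts as we like.

**Lemma 3.3.** *The law of $(I_t)_{t\ge0}$ is the same for all choices of independent scripts. This also holds for the silenced process.*

*Proof.* Fix $t$. Let $J_{\mathrm a}$ be the index that agent $\mathrm a$ has activated by time $t$, or $\infty$ if there is none. Only finitely many of these are finite, so $J$ takes countably many values.

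Fix a value $j=(j_{\mathrm a})$. Keep the following data from each script: $(\tau_i,V_i)_{i\le j_{\mathrm a}}$ and $Z^{j_{\mathrm a}}$ if $j_{\mathrm a}<\infty$, and all the listening points otherwise. Call a listening point *successful* if it is not silenced and is occupied by a kept cloud founded strictly earlier.

By chronological induction, $J=j$ holds exactly when, for every initially healthy $\mathrm a$, the first successful listening point up to time $t$ has index $j_{\mathrm a}$, or does not exist if $j_{\mathrm a}=\infty$. So the kept data determine the event $\{J=j\}$. On that event they also determine $(I_s)_{s\le t}$. Their joint law is fixed by (S1), (S2) and independence. Summing over $j$ proves the lemma. ∎

## 4 Upper bound

Throughout this section we assume $b>0$ and either (i) or (ii). The goal is the following approximate subadditivity, from which Section 4.4 derives Theorem 1.3.

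**Theorem 4.1.** *There is $\beta_0>0$, not depending on $\lambda$, such that the following holds for $\beta\le\beta_0$. Let $n=|x|+|y|\ge1$, and let $T'(y)$ be a copy of $T(y)$ independent of $T(x)$. Then for all $u$,*
$$\Pr[T(x+y)>u]\le\Pr\big[T(x)+T'(y)+2n^{2/3}>u\big]+Cn^{-10}.$$

We first embed one listening point of a healthy agent in a cloud. Iterating gives nested scripts, and hence monotonicity. We then restart the process at $x$, using infected agents to stand in for the healthy ones that have been used up.

### 4.1 Hiding a healthy agent in a cloud

The first listening point of a healthy agent started at the origin has density
$$\nu_t(y)=\beta e^{-\beta t}p^S_t(y).$$

Let $k_t(y)\ge0$ be measurable, with $\sum_yk_t(y)$ bounded in $t$. Take a Poisson process of intensity $k_t(y)\,dt$ on $(0,\infty)\times\mathbf Z^d$, independent of the cloud $Z$. The point *selected by $k$* is the first point $(t,y)$ of this process at which $Z_t(y)\ge1$.

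**Proposition 4.2.** *There is $\beta_0=\beta_0(d,D_S,D_I,b,q)>0$ such that for each $\beta\le\beta_0$ some $k$ selects a point with density exactly $\nu$. In particular, a point is selected almost surely.*

*Proof.* Define
$$A^k_t=\exp\Big(-\int_0^t\sum_yk_s(y)\mathbf 1\{Z_s(y)\ge1\}\,ds\Big),\qquad m^k_t(y)=\mathrm E\big[A^k_t;\,Z_t(y)\ge1\big].$$
Given the cloud, $A^k_t$ is the probability that nothing is selected by time $t$. So the selected point has density $k\,m^k$, and we must solve $k\,m^k=\nu$. For $t>0$ we have $m^k_t(y)>0$, and $m^k$ decreases when $k$ increases.

Put $\kappa=c_2\epsilon/2$. Call $k$ *feasible* if $\sum_yk_t(y)\le\kappa$ for all $t$ and $k\,m^k\le\nu$. We claim that, for small $\beta$, every feasible $k$ satisfies
$$\sum_y\frac{\nu_t(y)}{m^k_t(y)}\le\kappa\qquad\text{for all }t>0.\tag{2}$$

The two feasibility conditions give, respectively,
$$A^k_t\ge e^{-\kappa t}\qquad\text{and}\qquad\mathrm EA^k_t=1-\int_0^t\sum_yk_s(y)m^k_s(y)\,ds\ge e^{-\beta t}.$$
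Assume $\beta\le c_1/2$, and fix $t_0>0$ with $C_1e^{-c_1t_0/2}\le1/2$. We split the terms of (2) into three cases.

*Case 1: $|y|\le\epsilon t$ and $t\ge t_0$.* By Lemma 2.3,
$$m^k_t(y)\ge\mathrm EA^k_t-\Pr[Z_t(y)=0]\ge e^{-\beta t}-C_1e^{-c_1t}\ge\tfrac12e^{-\beta t}.$$
These terms sum to at most $2\beta$.

*Case 2: $|y|\le\epsilon t$ and $t<t_0$.* Following the founder of the cloud gives $m^k_t(y)\ge e^{-\kappa t_0}p^I_t(y)$. This is bounded below by a constant, because there are finitely many such $y$, and $y\ne0$ forces $t\ge1/\epsilon$. These terms sum to at most $C\beta$.

*Case 3: $|y|>\epsilon t$.* Here $\kappa t\le c_2|y|/2$, so Lemma 2.4 gives
$$\frac{\nu_t(y)}{m^k_t(y)}\le\frac{\beta e^{\kappa t}p^S_t(y)}{\Pr[Z_t(y)\ge1]}\le C_2\beta e^{-c_2|y|/2}.$$
These terms also sum to at most $C\beta$.

The whole sum is at most $C\beta$, and neither $C$ nor $\kappa$ depends on $\beta$. This proves (2) for $\beta\le\beta_0:=\min\{c_1/2,\kappa/C\}$.

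Now set $k^0=0$ and $k^{j+1}=\nu/m^{k^j}$. The map $k\mapsto\nu/m^k$ is increasing, so the sequence $k^j$ increases. We must check that it stays feasible. If $k^j$ is feasible, then (2) gives $\sum_yk^{j+1}_t(y)\le\kappa$. Hence $k^{j+2}$ is well defined, and
$$k^{j+1}m^{k^{j+1}}\le k^{j+2}m^{k^{j+1}}=\nu .$$
So $k^{j+1}$ is feasible too. Let $k=\lim_jk^j$. Then $\sum_yk_t(y)\le\kappa$, and $m^{k^j}\to m^k$ by monotone and dominated convergence. Passing to the limit in $k^{j+1}m^{k^j}=\nu$ gives $k\,m^k=\nu$. ∎

### 4.2 Monotonicity

From now on $\beta\le\beta_0$. Write $(H,I)\preceq(H',I')$ if $I\le I'$ and $H+I\le H'+I'$ at every site. The larger state is obtained by adding agents and by infecting healthy ones. Let
$$F_\xi(z,t)=\Pr[T(z)>t]$$
for the process started from $\xi$. Let $\xi^\ell$ be the state reached from $\xi$ after time $\ell$ of motion and replication, with no transmission.

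**Proposition 4.3.**

*(a) If $\xi\preceq\xi'$, the infected populations of the two processes can be coupled so that $I_t\le I'_t$ for all $t$. In particular, $F_{\xi'}\le F_\xi$.*

*(b) $F_\xi(z,\ell+t)\le\mathrm E\,F_{\xi^\ell}(z,t)$.*

*Proof.* Build each agent's script as follows. Let $Z^0$ be a cloud founded at its starting point. Given $Z^j$, apply Proposition 4.2 to it, translated to $(\tau_j,V_j)$ and with a fresh Poisson process. Let $(\tau_{j+1},V_{j+1})$ be the selected point. Take the oldest agent of $Z^j$ at that point, and let $Z^{j+1}$ be its cloud from time $\tau_{j+1}$ on.

The time $\tau_{j+1}$ is a stopping time for the cloud and the Poisson processes. By the strong Markov property, $Z^{j+1}$ is a fresh cloud given the past. This proves (S2). It also shows that the increments of $(\tau_j,V_j)$ are independent with density $\nu$, which is (S1). Moreover, these scripts are nested:
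$$Z^{j+1}_t\le Z^j_t\qquad\text{for }t\ge\tau_{j+1}.\tag{3}$$
By Lemma 3.3 we may use them to construct the process.

For (a), match the agents of $\xi$ injectively with agents of $\xi'$ at the same sites, sending infected agents to infected agents. Give matched agents the same script. We claim that whenever an agent activates index $j$ in the smaller process, its match activates an index at most $j$ in the larger one.

This holds for $j=0$. Proceed by induction over the activations in the smaller process. If an agent activates $Z^j$ with $j\ge1$, its listening point is occupied by a cloud that another agent activated earlier. By the induction hypothesis and (3), the same point is occupied in the larger process. So the match activates $Z^j$, unless it has already activated an earlier cloud. This proves the claim, and (3) then gives $I_t\le I'_t$.

The same induction shows that the process silenced until time $\ell$ is dominated by the unsilenced one. After time $\ell$, the silenced process has the law of the process started from $\xi^\ell$. This gives (b). ∎

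### 4.3 Restarting the process

Lemma 2.3, applied to the initial agent, shows that every $T(x)$ is finite. Apply it next to the cloud of the first occupant of $x$. For $t\ge|x-y|/\epsilon$ we obtain
$$\Pr\big[I_{T(x)+t}(y)\le\epsilon t\big]\le C_1e^{-c_1t},\quad\text{and hence}\quad\Pr[T(y)>T(x)+t]\le C_1e^{-c_1t}.\tag{4}$$

Let $\mathcal F_s$ be generated by the trajectories of the infected agents, from their infection or creation up to time $s$. Let $\mathcal U_s=\{z:T(z)\le s\}$. Descriptions of the following kind appear in [3, 4, 14, 15].

**Lemma 4.4.** *Given $\mathcal F_s$, the numbers of healthy agents at time $s$ are independent Poisson variables with means $\lambda h(z)$, where*
$$0\le1-h(z)\le\Pr[\text{a walk of rate }D_S\text{ from }z\text{ visits }\mathcal U_s\text{ by time }s].$$

*Proof.* Attach to each initially healthy agent its healthy path, its listening times, and an independent cloud to be used when it is infected. These marked agents form a Poisson process.

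Condition on the initial agent's cloud. A finite set $A$ of marked agents is exactly the set infected by time $s$ if and only if two conditions hold:

1. all of $A$ is infected by time $s$ when no other healthy agent is present;
2. no agent outside $A$ listens, by time $s$, at a point occupied in that reduced process.

The multivariate Mecke formula [10, Theorem 4.4] says that an expected sum over tuples of distinct Poisson points equals an integral against the product intensity, with the remaining points replaced by an independent copy of the process. Condition 2 only asks this copy to avoid a given set of marked agents. So, given $A$, the remaining agents form a Poisson process restricted to the complement of that set. The set is determined by $\mathcal F_s$.

By symmetry of the walk, $h(z)$ is therefore the probability that a walk run backward from $(s,z)$, listening at rate $\beta$, never listens at an occupied point. All occupied points lie in $\mathcal U_s$, which gives the bound. ∎

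*Proof of Theorem 4.1.* We may assume that $n$ is large. Put $r=n^{0.6}$ and $\ell=n^{2/3}$, and call a quantity *negligible* if it is $O(n^{-10})$. Lemma 2.1 with $a=n^{-0.55}$ shows that a walk $X$ of either type satisfies
$$\Pr\Big[\sup_{t\le2n^{1.1}}|X_t-X_0|\ge w\Big]\le C\exp(-wn^{-0.55}).\tag{5}$$

*Step 1: a good history.* For an integer $0\le s\le n^{1.1}$, let $G_s\in\mathcal F_s$ be the event that

- $\lceil T(x)\rceil=s$;
- every $z\in\mathcal U_s$ has $|z|\le n^2$;
- every $z\in\mathcal U_s$ is within distance $r$ of an infected agent at time $s$.

These events are disjoint, and their union fails with negligible probability. Indeed, (4) controls $T(x)$, and Theorem 3.1, summed over $|z|>n^2$, controls the second condition. For the third, apply (5) to the first occupant of each $z$ with $|z|\le n^2$.

*Step 2: the missing healthy agents.* Condition on $\mathcal F_s$ and suppose that $G_s$ holds. Let $\xi=(H,I)$ be the state at time $s$. Independently of $H$, sample a Poisson field $H'$ with means $\lambda(1-h(z))$.

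Let $H$ and $H'$ move for time $\ell$ with no transmission, giving $H_\ell$ and $H'_\ell$. By Lemma 4.4, $H+H'$ is a Poisson$(\lambda)$ field, and so is $H_\ell+H'_\ell$.

Let $\mathcal W$ be the set of sites within distance $r$ of $\mathcal U_s$. By Lemma 4.4, $H'_\ell(z)$ is Poisson with mean at most
$$\lambda\Pr[\text{a walk of rate }D_S\text{ from }z\text{ visits }\mathcal U_s\text{ by time }s+\ell].$$
By (5), the sum of these means over $z\notin\mathcal W$ is at most
$$Cn^{2d}\sum_{|w|>r}\exp(-|w|n^{-0.55}),$$
which is negligible. Also $|\mathcal W|\le Cn^{2d}$, and each mean is at most $\lambda$. So, except with negligible probability, $H'_\ell$ vanishes outside $\mathcal W$ and is at most $\sqrt n$ on $\mathcal W$.

*Step 3: infected agents replace them.* Write $\xi^\ell=(H_\ell,I_\ell)$. Each $z\in\mathcal W$ is within distance $2r\le\epsilon\ell$ of an agent of $I$. By Lemma 2.3 and a union bound, except with negligible probability,
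$$I_\ell(z)>\epsilon\ell\ge\sqrt n+1\qquad\text{for all }z\in\mathcal W.$$
Since $x\in\mathcal W$, we get $I_\ell\ge H'_\ell+\delta_x$, and therefore
$$\xi^\ell\succeq(H_\ell+H'_\ell,\ \delta_x).$$

Given $\mathcal F_s$, the state on the right has the initial law of Definition 1.1, translated by $x$. Apply the Markov property at time $s$, then Proposition 4.3(b), then Proposition 4.3(a). On $G_s$ this gives
$$\Pr[T(x+y)>s+\ell+t\mid\mathcal F_s]\le\Pr[T(y)>t]+Cn^{-10}$$
for $t\ge0$. The inequality is trivial for $t<0$. Take $t=u-s-\ell$, integrate over $G_s$, and sum over $s$. On $G_s$ we have $s+\ell\le T(x)+2n^{2/3}$, so the theorem follows. ∎

### 4.4 From one restart to the limit shape

*Proof of Theorem 1.3.* The first two steps follow the second-moment argument of Kesten [6] and Hammersley [5] for superconvolutive laws.

*Step 1: the norm.* Let $f(x)=\mathrm ET(x)$. By (4), $\mathrm ET(x)^2\le C|x|^2$. Integrate Theorem 4.1 against $du$ and against $2u\,du$ over $0\le u\le n^2$, and use (4) for larger $u$. With $n=|x|+|y|$, we obtain
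$$f(x+y)\le f(x)+f(y)+Cn^{2/3},\tag{6}$$
$$\mathrm ET(2x)^2\le2\,\mathrm ET(x)^2+2f(x)^2+C|x|^{5/3}.\tag{7}$$

By (6), the nonnegative sequence $2^{-j}f(2^jx)$ is nonincreasing up to summable errors. Call its limit $\mu(x)$. Then $\mu(2x)=2\mu(x)$, and (6) gives $\mu(x+y)\le\mu(x)+\mu(y)$. For $0\le i\le2^j$,
$$2^j\mu(x)=\mu(2^jx)\le\mu(ix)+(2^j-i)\mu(x)\le2^j\mu(x),$$
so $\mu(ix)=i\mu(x)$. The function $\mu$ inherits the lattice symmetries, and Theorem 3.1 and (4) give $c|x|\le\mu(x)\le C|x|$. Hence $\mu$ extends to a norm on $\mathbf R^d$. By Proposition 4.3(a), $f$ is nonincreasing in $\lambda$, and so is $\mu$.

*Step 2: convergence along dyadic rays.* Fix $x$. Let $M_j$ and $v_j$ be the second moment and the variance of $2^{-j}T(2^jx)$. Inequality (7) gives
$$M_{j+1}\le M_j-\tfrac12v_j+C|x|^{5/3}2^{-j/3}.$$
Thus $\sum_jv_j<\infty$. By Chebyshev's inequality and Borel–Cantelli, almost surely $2^{-j}T(2^jx)\to\mu(x)$ for every $x\in\mathbf Z^d$.

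*Step 3: all directions at once.* By (4) and Borel–Cantelli, almost surely for all large $n$,
$$|T(x)-T(y)|\le|x-y|/\epsilon+\sqrt n\qquad\text{whenever }|x|,|y|\le2n.\tag{8}$$
Fix an integer $L\ge d$. For large $x$, choose $j$ with $L2^j\le|x|<L2^{j+1}$, and let $w$ be $2^{-j}x$ rounded down in each coordinate. Then $w$ lies in a finite set depending only on $L$, and $|x-2^jw|\le d|x|/L$. Step 2 and (8) give
$$\limsup_{|x|\to\infty}\frac{|T(x)-\mu(x)|}{|x|}\le\frac CL .$$
Letting $L\to\infty$ proves the first limit.

*Step 4: the diffusion time.* Let $\mu_*=\mu(1,\dots,1)$. By convexity and symmetry, this is the maximum of $\mu$ on $[-1,1]^d$. Fix $\eta>0$ and put $t_n=(\mu_*+\eta)n$. Continue each agent's healthy path and listening times forever, as in the proof of Lemma 4.4. By Borel–Cantelli, the following hold almost surely for all large $n$.

1. Each healthy path starting in $\mathcal V^d$ stays within distance $n^{2/3}$ of its starting point up to time $t_n+\sqrt n$, and has a listening time in $[t_n,t_n+\sqrt n]$.
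2. Some healthy agent starts in $\mathcal V^d$ within distance $\sqrt n$ of $(n,\dots,n)$.
3. Every $z$ with $|z|\le2dn$ is occupied at all times after $T(z)+\lceil\sqrt n\rceil$.

The first statement uses Lemma 2.1 and the exponential waiting times between listens. The second uses the Poisson initial law. For the third, (4) gives more than $\epsilon j$ infected agents at $z$ at time $T(z)+j$, and one of them stays there for a unit of time, except with probability $Ce^{-cj}$. Sum this over $j\ge\sqrt n$ and over $z$.

By Step 3 and the third statement, all sites within distance $n^{2/3}$ of $\mathcal V^d$ are permanently occupied from time $t_n$ on. The first statement then gives $T_n\le t_n+\sqrt n$. The agent in the second statement is infected at a site $z$ within distance $2n^{2/3}$ of the corner, so $T_n\ge T(z)=\mu_*n-o(n)$. Since $\eta$ is arbitrary, $T_n/n\to\mu_*$. ∎

## 5 The case when agents do not replicate

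Replication cannot be dropped from Proposition 4.3, however small $\beta$ is and however close the two rates are.

**Proposition 5.1.** *Let $b=0$, $0<\beta<\infty$, $D_I>0$ and $D_S\ne D_I$. There are finite states $\xi\preceq\xi'$, a time $t$ and a site $y$ such that $\mathrm EI'_t(y)<\mathrm EI_t(y)$.*

*Proof.* Let $\xi$ have one healthy agent at the origin and $N$ infected agents at every site $z$ with $|z|\le N$. Obtain $\xi'$ by infecting the healthy agent. The other agents move in the same way in both processes. As $N\to\infty$, the healthy agent is infected at its first listening time with probability tending to $1$. Hence $\mathrm EI'_t(y)-\mathrm EI_t(y)$ converges to
$$g_t(y)=p^I_t(y)-\int_0^t\beta e^{-\beta s}\,(p^S_s*p^I_{t-s})(y)\,ds .$$
We have $\sum_yg_t(y)=e^{-\beta t}$ and, as $t\to\infty$,
$$\sum_y\|y\|_2^2\,g_t(y)=D_Ite^{-\beta t}+(D_I-D_S)\int_0^t\beta se^{-\beta s}\,ds\longrightarrow\frac{D_I-D_S}{\beta}\ne0 .$$
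Suppose that $g_t\ge0$ for all $t$. Since $g_t\le p^I_t$, Cauchy–Schwarz bounds the same sum by
$$e^{-\beta t/2}\Big(\sum_y\|y\|_2^4\,p^I_t(y)\Big)^{1/2}.$$
This tends to $0$, a contradiction. So $g_t(y)<0$ for some $t$ and $y$, and it remains to take $N$ large. ∎

This does not rule out a shape theorem for $b=0$. It shows that such a theorem cannot come from a coupling like that of Proposition 4.3(a).

## References

[1] O. Alves, F. Machado and S. Popov. The shape theorem for the frog model. *Ann. Appl. Probab.* 12, 2002.

[2] D. E. Amos. Computation of modified Bessel functions and their ratios. *Math. Comp.* 28, 1974.

[3] J. Bérard and A. Ramírez. Fluctuations of the front in a one-dimensional model for the spread of an infection. *Ann. Probab.* 44, 2016.

[4] D. Dauvergne and A. Sly. Spread of infections in a heterogeneous moving population. arXiv:2105.11947.

[5] J. M. Hammersley. Postulates for subadditive processes. *Ann. Probab.* 2, 1974.

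[6] H. Kesten. Discussion of J. F. C. Kingman, Subadditive ergodic theory. *Ann. Probab.* 1, 1973.

[7] H. Kesten and V. Sidoravicius. The spread of a rumor or infection in a moving population. *Ann. Probab.* 33, 2005.

[8] H. Kesten and V. Sidoravicius. A shape theorem for the spread of an infection. *Ann. of Math.* 167, 2008.

[9] H. Lam, Z. Liu, M. Mitzenmacher, X. Sun and Y. Wang. Information dissemination via random walks in $d$-dimensional space. arXiv:1104.5268.

[10] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[11] A. Pettarin, A. Pietracaprina, G. Pucci and E. Upfal. Tight bounds on information dissemination in sparse mobile networks. *PODC*, 2011.

[12] A. Ramírez and V. Sidoravicius. Asymptotic behavior of a stochastic combustion growth process. *J. Eur. Math. Soc.* 6, 2004.

[13] H. Rost. The stopping distributions of a Markov process. *Invent. Math.* 14, 1971.

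[14] A. Sepehri and M. Afshar. History laws, susceptible depletion, and comparison principles in Brownian SIR epidemics. arXiv:2612.11572.

[15] A. Sly. On one-dimensional multi-particle diffusion limited aggregation. arXiv:1609.08107.

## A Proofs of the random walk estimates

*Proof of Lemma 2.1.* For $\theta\in\{-a,a\}^d$, the process $e^{\theta\cdot X_t}$ is a submartingale with mean $e^{Dt(\cosh a-1)}$. Apply Doob's inequality and sum over the $2^d$ choices of $\theta$. ∎

*Proof of Lemma 2.3.* Since $q(0)\ge1/2$, the cloud contains a branching walk whose agents split on the spot at rate $b/2$. We use only this smaller process, so no constant depends on $q$. By the local limit theorem there is $u_0\ge1$ such that $e^{bu/2}p^I_u(z)\ge2$ for all $u\ge u_0$ and $|z|\le1$.

We first find $\pi>0$ such that
$$\Pr[Z_t(y)\ge1]\ge\pi\qquad\text{for }t\ge u_0\text{ and }|y|\le t/(2u_0).\tag{9}$$
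Let $m=\lfloor t/u_0\rfloor$ and $u=t/m\in[u_0,2u_0]$. Since $|y|\le m$, there is a sequence $0=y_0,\dots,y_m=y$ with steps of length at most $1$. Let $N_j$ count the agents at time $ju$ whose ancestral line is at $y_i$ at time $iu$ for all $i\le j$.

Then $(N_j)$ is a branching process in a varying environment. Its offspring means are at least $2$, and its offspring variances are at most a constant $M$. Therefore
$$\frac{\operatorname{Var}N_m}{(\mathrm EN_m)^2}\le\sum_{j=1}^m\frac{M}{4\,\mathrm EN_{j-1}}\le M .$$
The second-moment inequality gives (9) with $\pi=1/(1+M)$.

Now let $t\ge2u_0$ and $|y|\le t/(8u_0)$. Except with probability $Ce^{-ct}$, the founder has at least $bt/8$ children during $[0,t/2]$ and stays within distance $t/(8u_0)$ of the origin during that interval. Given its path and the birth times, the children's clouds are independent, and (9) applies to each of them. A Chernoff bound gives $Z_t(y)\ge\pi bt/16$, except with probability $Ce^{-ct}$. Take $\epsilon=\min\{1/(8u_0),\pi b/17\}$, and enlarge $C_1$ to cover $t<2u_0$. ∎

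*Proof of Lemma 2.4.* The condition $|y|>\epsilon t$ forces $y\ne0$, so we may assume $D_S>0$.

*Case (i).* The founder alone gives $\Pr[Z_t(y)\ge1]\ge p^I_t(y)$, so it suffices to bound $p^S_t(y)/p^I_t(y)$. Let $\varphi_j(u)=e^{-u}\mathsf I_j(u)$, where $\mathsf I_j$ is the modified Bessel function. With $s=D_It/d$ and $\gamma=D_S/D_I<1$,
$$p^I_t(y)=\prod_{i=1}^d\varphi_{|y_i|}(s),\qquad p^S_t(y)=\prod_{i=1}^d\varphi_{|y_i|}(\gamma s).$$
Amos [2] proves that, for $j\ge0$ and $u>0$,
$$\frac{\mathsf I_{j+1}(u)}{\mathsf I_j(u)}\ge\frac{u}{j+1+\sqrt{u^2+(j+1)^2}} .$$
Together with $\mathsf I_j'=\mathsf I_{j+1}+(j/u)\mathsf I_j$, this gives
$$-u\,\frac{\varphi_j'(u)}{\varphi_j(u)}\le u+1-\sqrt{u^2+(j+1)^2}\le\min\{u,1\}-\frac{j^2}{2(u+j+1)} .$$
For the last inequality, add and subtract $\sqrt{u^2+1}$. Dividing by $u$ and integrating over $[\gamma s,s]$ yields
$$\log\frac{\varphi_j(\gamma s)}{\varphi_j(s)}\le1+\log(1+s)-\frac{(1-\gamma)j^2}{2(s+j+1)} .$$
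Here $s\le C|y|$, and some coordinate has $|y_i|\ge|y|/d$. Multiplying over the coordinates gives $p^S_t(y)/p^I_t(y)\le C|y|^de^{-c|y|}$, which suffices.

*Case (ii).* Let $u=\min\{t,1\}$. Choose $\theta\in\{-3\alpha,3\alpha\}^d$ with $\theta\cdot y=3\alpha|y|$. A walk that reaches $y$ makes at least one jump, so
$$e^{3\alpha|y|}p^S_t(y)\le e^{D_St(\cosh3\alpha-1)}-e^{-D_St}\le Cu\,e^{\alpha|y|}.$$
The last step uses the choice of $\alpha$ and $\epsilon t<|y|$.

On the other hand, $Z_t(y)\ge1$ if the founder sits at the origin throughout $[t-u,t]$, creates a replica at $y$ in that interval, and the replica does not move before time $t$. Since $p^I_t(0)\ge c(1+t)^{-d/2}$,
$$\Pr[Z_t(y)\ge1]\ge c(1+t)^{-d/2}\,u\,q(y)\ge c\,u\,|y|^{-d/2}e^{-\alpha|y|}.$$
Hence $p^S_t(y)/\Pr[Z_t(y)\ge1]\le C|y|^{d/2}e^{-\alpha|y|}$, which proves the lemma. ∎
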